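\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\lt}[3]{#1\upharpoonright #2\mathbin{:=}#3}
\newcommand{\dl}[3]{#1\Uparrow #2\mathbin{:=}#3}
\newcommand{\cps}[1]{[\![#1]\!]}
\newcommand{\col}[2]{(\!|#1|\!)[#2]}
\newcommand{\red}{\rightarrow^{*}}
\newcommand{\eqc}{=_{\mathit{ccv}}}
\newcommand{\eqb}{=_{\beta\eta}}
\newcommand{\CCV}{\mathrm{CCV}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\ret}{\mathop{\mathsf{ret}}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\lift}{\mathop{\mathsf{lift}}\nolimits}
\newcommand{\del}{\mathop{\mathsf{del}}\nolimits}
\newcommand{\shift}{\mathop{\mathsf{shift}}\nolimits}
\newcommand{\reset}{\mathop{\mathsf{reset}}\nolimits}

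\begin{document}

\begin{frontmatter}
\title{Complete Call-by-Value Calculi for the Whole CPS Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent
Hasegawa proved that every $\beta\eta$-reduction of the CPS translation of a term of his call-by-value $\lambda\mu$-calculus is traced by a reduction of the term itself. We extend this theorem from one continuation to the whole CPS hierarchy. We prove its converse for targets without bookkeeping redexes, and show that some such restriction is necessary. The extended calculus is also complete in an absolute sense: its translation into the ordinary untyped lambda calculus is fully abstract, and no equation between distinct normal forms can be added consistently. Both properties fail in the original calculus. For its terms, one delimiter in the contexts restores them.
\end{abstract}
\end{frontmatter}

\section*{Introduction}

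The meaning of a call-by-value control operator is usually fixed by a translation into continuation-passing style (CPS). A calculus is complete if it proves every equation that holds between the translations. Sabry and Felleisen gave complete axioms for undelimited control \cite{SF}. By iterating the translation, Danvy and Filinski obtained the CPS hierarchy, with delimited operators $\shift_i$ and $\reset_i$ at each level \cite{DF}. Kameyama gave complete axioms for all these levels \cite{Kam}. Both axiomatizations are equational, and do not say how to compute.

For undelimited control, Hasegawa found a calculus that is complete for reduction, the CCV $\lambda\mu$-calculus \cite{Has}. His main theorem, called sharpened completeness \cite[Thm.~1.34]{Has}, is the implication
\[
 \cps M\red P\quad\Longrightarrow\quad M\red P^\sharp. \tag{$*$}
\]
Here $\cps M$ is the CPS translation, the left-hand reduction is $\beta\eta$, and $P^\sharp$ is the inverse translation of $P$ with the idle operators $\mu k.[k]$ removed.

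This theorem leaves three questions. Does it extend beyond one continuation? Does the converse hold? And is completeness for $\beta\eta$ final, or are there distinct normal forms that no program can tell apart?

We define a calculus for the whole hierarchy whose first level is Hasegawa's calculus. Call a target step \emph{dynamic} if it contracts the translation of a source function, and \emph{static} if it only manipulates continuations. For reduction we prove the following.
\begin{enumerate}
\item[(1)] Implication $(*)$ holds at every level, and the two reductions have the same number of dynamic steps (Thm.~\ref{main}).
\item[(2)] It is an equivalence whenever $P$ has no static redex. Every target term reduces to such a $P$ (Thm.~\ref{main}).
\item[(3)] The equivalence for \emph{all} $P$ is false, whatever translation replaces $\cps-$. If the inverse may change too, there is still no reflection onto the whole target (Prop.~\ref{nogo}).
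\item[(4)] The calculus is Church--Rosser, and its translation preserves and reflects normalizability and termination (\S\ref{para}).
\end{enumerate}
The third question concerns observation.
\begin{enumerate}
\item[(5)] The translation is fully abstract with respect to all contexts of the ordinary lambda calculus (Thm.~\ref{fa}). So is the translation of Danvy and Filinski's own language (Thm.~\ref{df}).
\item[(6)] Equating two distinct normal forms collapses the calculus (Thm.~\ref{max}).
\item[(7)] For terms with $n$ continuations, (5) and (6) need only a delimiter for the $n$-th continuation. Without it both fail, for every $n$ (Prop.~\ref{sharp}).
\end{enumerate}

The calculus comes from one change of syntax. Hasegawa separates terms from jumps. We let the jumps of each level be terms of the next level, so that they may return values and be bound by let. The let-construct on jumps then acts as a delimiter. His three axioms and nine rules, stated for the new syntax, are all that we need.

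The proof of (1) follows his use of an inverse translation, but removes the idle operators while translating. A monotonicity lemma (Lem.~\ref{mono}) then replaces the commutation argument of \cite{Has}. The proof of (2) uses the fact that static reduction is simply typed. For (5) and (6), we replace variables by probes that return their own arguments to the delimiter.

\section{The hierarchical CCV calculus}

\subsection{Syntax}

Each continuation variable $k$ has a \emph{level} $i\geq1$, and there are infinitely many of each level. Ordinary variables $x$ are said to have level $0$.

\begin{defi}
\emph{Values} $V$, \emph{terms} $M^i$ of level $i\geq1$, and \emph{frames} $F^i$ are given by
\[
\begin{array}{rcl}
 V &::=& x\ \mid\ \lambda x.M^1\\
 M^i &::=& V\ \mid\ \lt{M^i}x{M^i}\ \mid\ \mu k^i.M^{i+1}\ \mid\ A^i\\
 A^1 &::=& M^1M^1\\
 A^{i+1} &::=& F^i[M^i]\\
 F^i &::=& [k^i]\square\ \mid\ \dl{M^{i+1}}x\square .
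\end{array}
\]
Both let-constructs bind $x$ in their left operand. A term $F[M]$ is a \emph{jump}.
\end{defi}

A term of level $i$ returns its value to the $i$-th continuation. The term $\lt LxM$ means $\mathsf{let}\ x=M\ \mathsf{in}\ L$. The jump $\dl JxM$ runs $M$ with $J$ as its entire $i$-th continuation.

A value may stand at any level. We regard each term as given with its level, which determines the levels of its subterms, and we drop the superscripts. The letter $J$ ranges over terms of level at least $2$. We write $x\in M$ if $x$ is free in $M$, and rename bound variables to avoid capture. Besides $M\{V/x\}$ we use the substitution $M\{F/k\}$, which replaces each subterm $[k]N$ of $M$, at every depth, by $F[N]$.

\begin{defi}
The congruence $\equiv$ is generated by
\[
\begin{array}{lrcll}
 (a1)& \lt Lx{(\lt MyN)} &\equiv& \lt{(\lt LxM)}yN & (y\notin L)\\
 (a2)& \lt{(\mu k.J)}xM &\equiv& \mu k.(\dl JxM) & (k\notin M)\\
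 (a3)& F[\lt MyN] &\equiv& \dl{F[M]}yN & (y\notin F).
\end{array}
\]
The reduction rules are the following, where $N$ is not a value and $z$ is fresh:
\[
\begin{array}{lrcll}
 (\mathit{ad}_1)& NM&\to&\lt{zM}zN\\
 (\mathit{ad}_2)& VN&\to&\lt{Vz}zN\\
 (\beta_\lambda)& (\lambda x.M)V&\to&\lt MxV\\
 (\beta_{\mathit{let}})& \lt MxV&\to&M\{V/x\}\\
 & \dl JxV&\to&J\{V/x\}\\
 (\beta_\mu)& \lt Mx{\mu k.J}&\to&\mu k.J\{(\dl{[k]M}x\square)/k\}\\
 (\beta_{\mathit{jmp}})& F[\mu k.J]&\to&J\{F/k\}\\
 (\eta_\lambda)& \lambda x.Vx&\to&V&(x\notin V)\\
 (\eta_{\mathit{let}})& \lt xxM&\to&M\\
 (\eta_\mu)& \mu k.[k]M&\to&M&(k\notin M).
\end{array}
\]
A \emph{step} applies a rule, or an axiom in either direction, anywhere in a term. We write $\red$ for a finite sequence of steps and $\eqc$ for the generated equality. Steps by $\beta_\lambda$ and $\eta_\lambda$ are \emph{dynamic}, and all others are \emph{static}. A term is \emph{normal} if no rule applies to any term $\equiv$-equivalent to it.
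\end{defi}

\begin{defi}
The fragment $\CCV_n^+$ consists of the terms all of whose subterms have level at most $n+1$. The fragment $\CCV_n$ requires in addition that every subterm of level $n+1$ be a jump.
\end{defi}

Both fragments are closed under steps, and $\CCV_n\subset\CCV_n^+\subset\CCV_{n+1}$. Terms of $\CCV_n$ use $n$ continuations. In $\CCV_n^+$ the last of them can be delimited, but there is no control operator of level $n+1$.

\begin{rema}
The fragment $\CCV_1$ is Hasegawa's calculus, where $\Uparrow$ is also written $\upharpoonright$. He states $(a3)$ and $\beta_{\mathit{jmp}}$ only for frames $[k]\square$, and $\beta_{\mathit{let}}$ only for terms. In $\CCV_1$ every jump is equivalent to some $[k]M$, so the remaining instances are derivable; for $\beta_{\mathit{jmp}}$ see \cite[Rem.~1.7]{Has}. His $\beta_\mu$ differs from ours by $(a3)$. Hence $\equiv$ and $\red$ on $\CCV_1$ are exactly his relations.
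\end{rema}

\subsection{CPS translation}

\begin{defi}
The \emph{target calculus} has sorts $W$, $K^i$ and $T^i$ for $i\geq1$:
\[
\begin{array}{rclcrcl}
 W&::=&x\mid\lambda x.T^1 &\qquad& T^1&::=&\lambda k^1.T^2\mid WW\\
 K^i&::=&k^i\mid\lambda x.T^{i+1} && T^{i+1}&::=&\lambda k^{i+1}.T^{i+2}\mid K^iW\mid T^iK^i.
\end{array}
\]
We also write $K^0$ for $W$. Reduction is ordinary $\beta\eta$-reduction, which preserves sorts. A step is \emph{dynamic} if the abstraction that it removes has sort $W$, and \emph{static} otherwise. Static conversion is written $\approx$. The set $\Lambda_n$ consists of the terms whose subterms have sorts among $K^0,\dots,K^n,T^1,\dots,T^{n+1}$. It is closed under reduction.
\end{defi}

\begin{lem}\label{static}
Static reduction is strongly normalizing and confluent. Let $P^s$ denote the static normal form of $P$. If $P\red Q$, then $P^s\red Q^s$.
\end{lem}

\begin{proof}
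Let $P\in\Lambda_n$. Read $W$ and $T^{n+1}$ as base types, and put $K^i=W\to T^{i+1}$ and $T^i=K^i\to T^{i+1}$ for $i=n,\dots,1$. Take constants $\mathsf{ap}:W\to W\to T^1$ and $\mathsf{la}:(W\to T^1)\to W$. Replace each $W_1W_2$ by $\mathsf{ap}\,W_1W_2$ and each $\lambda x.T^1$ by $\mathsf{la}(\lambda x.T^1)$. The result is simply typed, and static steps become $\beta\eta$-steps. This proves strong normalization.

Residuals of static redexes are static. Two redexes overlap only in the patterns $(\lambda u.Pu)Q$ and $\lambda u.(\lambda v.P)u$. In these the two steps remove abstractions of the same sort and have the same result. Thus static reduction is locally confluent, hence confluent, and a static redex never overlaps a dynamic one.

Let $\Rightarrow$ be parallel dynamic reduction. It is the least reflexive relation, closed under the constructors, such that $(\lambda x.T)W\Rightarrow T'\{W'/x\}$ and $\lambda x.Wx\Rightarrow W'$ whenever $T\Rightarrow T'$ at sort $T^1$ and $W\Rightarrow W'$, with $x\notin W$ in the second case. As usual it is closed under substitution.

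Suppose that $P\Rightarrow P'$ and that $P\to Q$ is static. We claim that $Q\Rightarrow Q'$ for some static reduct $Q'$ of $P'$, by induction on the derivation of $P\Rightarrow P'$. If the static redex is $P$ itself, then $P'$ is a redex of the same form, and closure under substitution gives the claim. Otherwise the static redex lies inside a term to which a premise applies, and we use the induction hypothesis.

Iterating the claim along a static reduction from $P$ to $P^s$, we get $P^s\Rightarrow Q'\approx P'$. Hence $P^s\red P'^s$ for each dynamic step $P\to P'$. A static step does not change the static normal form.
\end{proof}

\begin{defi}
For $M$ of level $i$ and $K$ of sort $K^i$, we define $\cps M$ of sort $T^i$ and $\col MK$ of sort $T^{i+1}$. Below, $N,N_1,N_2$ are not values.
\[
\begin{array}{rclcrcl}
 \col VK&=&KV^* &\quad& \col{\lt LxM}K&=&\col M{\lambda x.\col LK}\\
 \col{V_1V_2}K&=&V_1^*V_2^*K && \col{\mu k.J}K&=&(\lambda k.\cps J)K\\
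 \col{VN}K&=&\col N{\lambda y.V^*yK} && \col{F[M]}K&=&\cps{F[M]}\,K\\
 \col{NV}K&=&\col N{\lambda x.xV^*K} && \cps{F[M]}&=&\col M{F^*}\\
 \col{N_1N_2}K&=&\col{N_1}{\lambda x.\col{N_2}{\lambda y.xyK}}
\end{array}
\]
If $M$ is not a jump, $\cps M=\lambda k.\col Mk$ with $k$ fresh. For values and frames,
\[
 x^*=x,\qquad(\lambda x.M)^*=\lambda x.\cps M,\qquad([k]\square)^*=k,\qquad(\dl Jx\square)^*=\lambda x.\cps J.
\]
\end{defi}

This translation maps $\CCV_n$ into $\Lambda_n$. On $\CCV_1$ it is the colon translation of \cite{Has}, which goes back to Plotkin \cite{Plo}.

\begin{lem}\label{comp}
We have $\cps V=\lambda k.kV^*$ and
\[
\begin{array}{rclcrcl}
 \cps{MN}&\approx&\lambda k.\cps M(\lambda x.\cps N(\lambda y.xyk)) &\quad& \cps{\mu k.J}&\approx&\lambda k.\cps J\\
 \cps{\lt LxM}&\approx&\lambda k.\cps M(\lambda x.\cps Lk) && \cps{F[M]}&\approx&\cps MF^*\\
 \cps{M\{V/x\}}&\approx&\cps M\{V^*/x\} && \cps{M\{F/k\}}&\approx&\cps M\{F^*/k\}.
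\end{array}
\]
For each context $C$ there is a target context $C^\circ$ such that $\cps{C[M]}\approx C^\circ[\cps M]$ for all $M$. If $C$ is in $\CCV_n$, then $C^\circ$ is in $\Lambda_n$.
\end{lem}

\begin{proof}
By induction on $M$, $\col Mk\{K/k\}=\col MK$ for fresh $k$. Hence $\cps MK\approx\col MK$, and the first two rows follow from the definition. These rows, with the clause for values, describe the translation homomorphically. They give the third row by induction on $M$, and $C^\circ$ by induction on $C$.
\end{proof}

\begin{prop}\label{sound}
If $M\red M'$, then $\cps M^s\red\cps{M'}^s$. If the reduction is static, $\cps M\approx\cps{M'}$.
\end{prop}

\begin{proof}
By Lem.~\ref{static} and \ref{comp}, it suffices to examine the axioms and rules at the root. The two sides of $\mathit{ad}_1$, and those of $\mathit{ad}_2$, have the same translation. In the other static cases, both sides translate up to $\approx$ into the following terms:
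\[
\begin{array}{llcll}
 (a1)&\lambda k.\cps N(\lambda y.\cps M(\lambda x.\cps Lk)) &\quad& (\beta_{\mathit{let}})&\cps M\{V^*/x\},\ \ \cps J\{V^*/x\}\\
 (a2)&\lambda k.\cps M(\lambda x.\cps J) && (\beta_\mu)&\lambda k.\cps J\{\lambda x.\cps Mk/k\}\\
 (a3)&\cps N(\lambda y.\cps MF^*) && (\beta_{\mathit{jmp}})&\cps J\{F^*/k\}\\
 (\eta_{\mathit{let}})&\cps M && (\eta_\mu)&\cps M.
\end{array}
\]
For the dynamic rules,
\[
 \cps{(\lambda x.M)V}\approx(\lambda x.\cps M)V^*\to\cps M\{V^*/x\}\approx\cps{\lt MxV},
\]
and $(\lambda x.Vx)^*\approx\lambda x.V^*x\to V^*$.
\end{proof}

\subsection{Inverse translation}

\begin{defi}\label{linear}
A term $J$ is \emph{$k$-linear} if
\[
 J=\dl{(\cdots(\dl{[k]M_0}{x_1}{M_1})\cdots)}{x_r}{M_r}\qquad(r\geq0)
\]
and $k$ is free in no $M_j$. We then put
\[
 J^{-k}=\lt{(\cdots(\lt{M_0}{x_1}{M_1})\cdots)}{x_r}{M_r}.
\]
We define $\bar\mu k.J$ to be $J^{-k}$ if $J$ is $k$-linear, and $\mu k.J$ otherwise.
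\end{defi}

If $J$ is $k$-linear, $(a3)$ gives $J\equiv[k]J^{-k}$. So in either case $\mu k.J\red\bar\mu k.J$, using only axioms and $\eta_\mu$.

\begin{lem}\label{mono}
If $J\red J'$, then $\bar\mu k.J\red\bar\mu k.J'$ with the same number of dynamic steps.
\end{lem}

\begin{proof}
It suffices to treat one step. If $J$ is not $k$-linear, then $\bar\mu k.J=\mu k.J\to\mu k.J'\red\bar\mu k.J'$.

Let $J$ be $k$-linear, written as in Def.~\ref{linear}. Let $J_t=F_t[M_t]$ be its initial part ending with $M_t$, so that $F_0=[k]\square$ and $F_t=\dl{J_{t-1}}{x_t}\square$. A step inside some $M_t$ keeps $J$ linear and can be copied in $J^{-k}$. Any other step rewrites some $J_t$ at its root. Since $J_t$ is a jump, there are three cases.
\begin{enumerate}
\item[(i)] The step is $(a3)$, in either direction. Then $J'$ is $k$-linear. If the frame in the axiom is $[k]\square$, then $J'^{-k}=J^{-k}$. Otherwise the two differ by $(a1)$.
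\item[(ii)] The step is $\beta_{\mathit{let}}$. Then $J'$ is $k$-linear, and $J^{-k}\to J'^{-k}$ by $\beta_{\mathit{let}}$.
\item[(iii)] The step is $\beta_{\mathit{jmp}}$. Then $M_t=\mu l.J''$, and $J_t$ is replaced by $J_t'=J''\{F_t/l\}$. If $t=0$, the term $J_0^{-k}=\mu l.J''$ is a renaming of $\mu k.J_0'$. If $t>0$, rule $\beta_\mu$ gives
\[
 J_t^{-k}=\lt{J_{t-1}^{-k}}{x_t}{\mu l.J''}\ \to\ \mu k.J''\{(\dl{[k]J_{t-1}^{-k}}{x_t}\square)/l\}\ \equiv\ \mu k.J_t'.
\]
In both cases $(a2)$ extends the scope of $\mu k$ over the remaining bindings, because $k\notin M_{t+1},\dots,M_r$. Thus $J^{-k}\red\mu k.J'\red\bar\mu k.J'$.\qedhere
\end{enumerate}
\end{proof}

\begin{defi}
The map $(-)^\sharp$ sends sort $T^i$ to terms of level $i$, sort $W$ to values, and sort $K^i$ ($i\geq1$) to frames:
\[
\begin{array}{rclcrcl}
 (\lambda k.T)^\sharp&=&\bar\mu k.T^\sharp &\qquad& x^\sharp&=&x\\
 (W_1W_2)^\sharp&=&W_1^\sharp W_2^\sharp && (\lambda x.T^1)^\sharp&=&\lambda x.(T^1)^\sharp\\
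 (KW)^\sharp&=&K^\sharp[W^\sharp] && k^\sharp&=&[k]\square\\
 (TK)^\sharp&=&K^\sharp[T^\sharp] && (\lambda x.T^{i+1})^\sharp&=&\dl{(T^{i+1})^\sharp}x\square .
\end{array}
\]
The map $(-)^{-1}$ is defined in the same way, with $\mu$ in place of $\bar\mu$.
\end{defi}

\begin{lem}\label{section}
For every $T$ we have $\cps{T^\sharp}\approx\cps{T^{-1}}\approx T$.
\end{lem}

\begin{proof}
Using Lem.~\ref{comp}, we prove $\cps{T^{-1}}\approx T$, $(W^{-1})^*\approx W$ and $(K^{-1})^*\approx K$ by simultaneous induction. Since $T^{-1}\red T^\sharp$ statically, Prop.~\ref{sound} gives the rest.
\end{proof}

\begin{lem}\label{subst}
We have $(P\{W/x\})^\sharp=P^\sharp\{W^\sharp/x\}$ and $(P\{K/k\})^\sharp=P^\sharp\{K^\sharp/k\}$.
\end{lem}

\begin{proof}
We use induction on $P$. The only point to check is that a source substitution $\sigma$ of either kind commutes with $\bar\mu l$, where $l$ does not occur in $\sigma$. If $J$ is $l$-linear, so is $J\sigma$, and $(J\sigma)^{-l}=J^{-l}\sigma$. Conversely, $\sigma$ neither creates nor erases occurrences of $l$. It also cannot bring an occurrence of $[l]$ to the leftmost position of Def.~\ref{linear}: a jump $[k]M$ in that position is replaced by a jump whose leftmost part comes from $\sigma$. Hence $J\sigma$ is $l$-linear only if $J$ is.
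\end{proof}

\begin{prop}\label{step}
If $T\red T'$, then $T^\sharp\red T'^\sharp$ with the same number of dynamic steps.
\end{prop}

\begin{proof}
We treat one step, for all sorts together. For a step $K\to K'$ the assertion is that $K^\sharp[M]\red K'^\sharp[M]$ for every $M$. Steps inside a term follow by induction, using Lem.~\ref{mono} under $\lambda k$. We check the redexes at the root, using Lem.~\ref{subst}.

The image of $(\lambda k.T)K$ is $F[\bar\mu k.J]$ with $F=K^\sharp$ and $J=T^\sharp$. We must reach $J\{F/k\}$. If $J$ is not $k$-linear, this is $\beta_{\mathit{jmp}}$. If it is, then
\[
 J\{F/k\}=\dl{(\cdots(\dl{F[M_0]}{x_1}{M_1})\cdots)}{x_r}{M_r}\equiv F[J^{-k}]
\]
by $(a3)$. A static redex $(\lambda x.T)W$ is simulated by $\beta_{\mathit{let}}$. A dynamic one is simulated by $\beta_\lambda$ followed by $\beta_{\mathit{let}}$.

For the $\eta$-redexes, $(\lambda k.Tk)^\sharp=\bar\mu k.[k]T^\sharp=T^\sharp$, and $(\lambda x.Wx)^\sharp\to W^\sharp$ by $\eta_\lambda$. Finally,
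\[
 (\lambda x.Kx)^\sharp[M]=\dl{K^\sharp[x]}xM\equiv K^\sharp[\lt xxM]\to K^\sharp[M].\qedhere
\]
\end{proof}

\begin{prop}\label{round}
For every $M$ there is a static reduction $M\red\cps M^\sharp$.
\end{prop}

\begin{proof}
By induction on $M$ we construct static reductions
\[
 \text{(i) }K^\sharp[M]\red(\col MK)^\sharp\text{ for all }K,\qquad
 \text{(ii) }M\red\cps M^\sharp,\qquad
 \text{(iii) }V\red V^{*\sharp}\text{ if }M=V.
\]
Assertion (iii) follows from (ii) for the body of $V$.

Let $M=F[N]$ be a jump. If $F=\dl Jx\square$, assertion (ii) for $J$ gives $F[N]\red F^{*\sharp}[N]$. If $F=[k]\square$, the two terms are equal. Now (i) for $N$, with $K=F^*$, gives (ii) for $M$. Then (i) for $M$ follows, as $(\cps MK)^\sharp=K^\sharp[\cps M^\sharp]$.

Let $M$ not be a jump. We prove (i) first. For $V$ and $V_1V_2$ it follows from (iii). For $\mu k.J$ it follows from (ii) for $J$ and $\mu k.\cps J^\sharp\red\bar\mu k.\cps J^\sharp$. For a let-construct,
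\[
 K^\sharp[\lt LxN]\equiv\dl{K^\sharp[L]}xN\red(\lambda x.\col LK)^\sharp[N]\red(\col N{\lambda x.\col LK})^\sharp .
\]
The other applications reduce by $\mathit{ad}_1$ and $\mathit{ad}_2$ to
\[
 \lt{Vy}yN,\qquad\lt{xV}xN,\qquad\lt{(\lt{xy}y{N_2})}x{N_1},
\]
which have the same translations. To these we apply the arguments for let and for $V_1V_2$, which use the induction hypothesis only for $V,N,N_1,N_2$.

Finally, (i) with a fresh variable $k$ gives $[k]M\red(\col Mk)^\sharp$. By Lem.~\ref{mono},
\[
 M=\bar\mu k.[k]M\red\bar\mu k.(\col Mk)^\sharp=\cps M^\sharp.\qedhere
\]
\end{proof}

\subsection{Completeness and its converse}

\begin{thm}\label{main}
Let $M$ be a term of level $i$ and $P$ a target term of sort $T^i$.
\begin{enumerate}
\item[(1)] If $\cps M\red P$, then $M\red P^\sharp$ with the same number of dynamic steps.
\item[(2)] If $M\red P^\sharp$, then $\cps M\red P^s$.
\end{enumerate}
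In particular, if $P$ has no static redex, then
\[
 \cps M\red P\quad\Longleftrightarrow\quad M\red P^\sharp .
\]
\end{thm}

\begin{proof}
For (1), Prop.~\ref{round} and \ref{step} give $M\red\cps M^\sharp\red P^\sharp$. For (2), Prop.~\ref{sound} and Lem.~\ref{section} give $\cps M\red\cps M^s\red\cps{P^\sharp}^s=P^s$.
\end{proof}

\begin{cor}\label{eq}
$M\eqc M'$ holds if and only if $\cps M\eqb\cps{M'}$.
\end{cor}

\begin{proof}
One direction is Prop.~\ref{sound}. For the other, take a common reduct $P$ of the translations. Then $P^\sharp$ is a common reduct of $M$ and $M'$.
\end{proof}

\begin{rema}
The term $P^\sharp$ has no subterm $\mu k.J$ with $J$ $k$-linear, and the axioms preserve this property. So $P^\sharp$ is an $\eta_\mu$-normal form of $P^{-1}$. On $\Lambda_1$ it is the term $(P^{-1})^\downarrow$ of \cite{Has}, and (1) restricted to $\CCV_1$ contains Hasegawa's theorem. The proof also shows that $M\mapsto\cps M^s$ and $P\mapsto P^\sharp$ form a reflection in the sense of \cite{SW} onto the static normal forms, ordered by ordinary $\beta\eta$-reduction.
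\end{rema}

\subsection{Limits of the converse}

One would like the equivalence in Thm.~\ref{main} to hold for every $P$, perhaps after a change of translations. The following examples lie in $\CCV_1$, so the proposition applies to each fragment as well as to the whole calculus.

\begin{prop}\label{nogo}
Let $f$ map terms of level $1$ to target terms of sort $T^1$, and let $g$ map in the opposite direction. Suppose that $f(M)\red P\Longleftrightarrow M\red g(P)$ for all $M$ and $P$.
\begin{enumerate}
\item[(1)] The map $g$ is not $(-)^\sharp$.
\item[(2)] If $f(M)\eqb\cps M$ for all $M$, then $f\circ g$ is not the identity.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $g=(-)^\sharp$. Taking $P=f(x)$ gives $x\red f(x)^\sharp$, so $f(x)^\sharp=x$. By Prop.~\ref{step}, every reduction from $f(x)$ is static. By Lem.~\ref{static} and K\"onig's lemma, $f(x)$ has finitely many reducts. But the terms $P_0=\lambda k.kx$ and $P_{m+1}=\lambda k.P_mk$ all satisfy $P_m^\sharp=x$. Hence $f(x)$ reduces to all of them, a contradiction.

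(2) Put $\Delta=\lambda x.(\lt{yz}z{xx})$, $M_0=\Delta\Delta$ and $M_{r+1}=\lt{yz}z{M_r}$. Let $M_r'$ be the result of contracting $\Delta\Delta$ in $M_r$. Only $(a1)$ applies to these terms. In every bracketing, the only redex of $M_r$ is $\Delta\Delta$, and the only redex of $M_r'$ is the binding $x:=\Delta$. So, up to $\equiv$, the reducts of $M_0$ form the chain $M_0\to M_0'\to M_1\to\cdots$.

Suppose that $f\circ g$ is the identity. Then $g(P)\red g(Q)$ implies $P\red Q$. Since $g$ sends reducts of $f(M_0)$ to reducts of $M_0$, any two reducts of $f(M_0)$ are comparable under $\red$.

Now put $B_0=k$ and $B_{r+1}=\lambda z.yzB_r$. For finite sequences $s$ of positive integers, define
\[
 Z_{()}=\Delta^*\Delta^*,\qquad Z_{(r,s)}=\lambda k.Z_sB_r,
\]
where $\Delta^*=\lambda x\lambda k.xx(\lambda z.yzk)$. A step from $Z_s$ either appends $1$ to $s$ or replaces two adjacent entries by their sum. By the Church--Rosser theorem, $f(M_0)$ has a common reduct with $Z_{(1)}$. It therefore reduces to some $Z_{(r)}$, and hence to both $Z_{(r+1)}$ and $Z_{(r,1,1)}$. These two are incomparable, since neither the first entry nor the sum of the entries ever decreases. This is a contradiction.
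\end{proof}

\section{Proof by Parasitism}\label{para}

Hasegawa gives this name to the transfer of properties from the target along sharpened completeness. We carry his three untyped applications over to the hierarchy.

\subsection{Church--Rosser property}

\begin{thm}\label{cr}
If $M\eqc M'$, then $M$ and $M'$ have a common reduct.
\end{thm}

\begin{proof}
By Prop.~\ref{sound} the translations have a common reduct $P$. Apply Thm.~\ref{main}, (1).
\end{proof}

\subsection{Weak normalization}

\begin{thm}\label{wn}
$M$ is normalizable if and only if $\cps M$ is normalizable.
\end{thm}

\begin{proof}
Let $M$ be normal. By Thm.~\ref{main}, (1), no reduction from $\cps M$ contains a dynamic step. So $\cps M^s$ is normal. With Cor.~\ref{eq}, this proves the only-if part.

Conversely, let $P$ be the normal form of $\cps M$. By Thm.~\ref{cr}, it suffices to normalize $P^{-1}$. Assign to each term a \emph{kind}: value, $\mu$, or neutral, the last for applications and jumps. The kind of $\lt LxN$ is that of $L$. The term $P^{-1}$ satisfies three conditions:
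\begin{itemize}
\item every application has the form $xV$;
\item the bound term of every let-construct, of either form, is of neutral kind;
\item no argument of a $[k]$ is of kind $\mu$.
\end{itemize}
They exclude all redexes except those of the $\eta$-rules. The axioms preserve kinds and the three conditions.

The $\eta$-rules preserve the conditions as well. Rule $\eta_\lambda$ replaces a value by a value. Rule $\eta_{\mathit{let}}$ replaces a non-value by a term of neutral kind. Rule $\eta_\mu$ acts at a position on whose kind the conditions impose nothing. The axioms keep the number of constructors and the $\eta$-rules decrease it. Hence $P^{-1}$ is normalizable.
\end{proof}

\subsection{Termination}

\begin{defi}\label{head}
\emph{Head forms} $H$ are given by
\[
 E::=\square\mid\lt LxE\mid F[E],\qquad H::=V\mid E[xV]\mid E[[k]V]\mid\mu k.H.
\]
A term \emph{terminates} if it reduces to a head form.
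\end{defi}

We call a lambda term \emph{solvable} if it has a head normal form. This property is invariant under $\beta\eta$-equality, and a term with a solvable substitution instance is solvable \cite{Bar}.

\begin{thm}\label{term}
$M$ terminates if and only if $\cps M$ is solvable.
\end{thm}

\begin{proof}
Let $A$ be $xV$ or $[k]V$. By Lem.~\ref{comp} and induction on $E$, the term $\cps{E[A]}$ is $\beta\eta$-equal to $h\vec P$ or $\lambda l.h\vec P$, with $h$ a free variable. It follows that head forms have solvable translations. This gives the only-if part.

Conversely, let $\cps M\red P=\lambda k_1\cdots\lambda k_r.hWK_1\cdots K_m$. Then $M\red P^\sharp$. The image of $hWK_1\cdots K_m$ has the form $E[xV]$ or $E[[k]V]$. It remains to see that $\bar\mu k$ preserves head forms. A $k$-linear head form is $[k]V$, $[k]E[A]$ or $\dl Jx{E[A]}$. Its image is $V$, $E[A]$ or $\lt{J^{-k}}x{E[A]}$, respectively.
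\end{proof}

For terms of $\CCV_1$, this notion therefore agrees with termination of Hasegawa's evaluator \cite[Thm.~2.31]{Has}.

\section{Observational Completeness}

For lambda terms, write $P\sqsubseteq Q$ if $D[Q]$ is solvable whenever $D[P]$ is. Here $D$ ranges over \emph{all} lambda contexts, without regard to sorts. We use two classical results.

\begin{fact}\label{classic}\hfill
\begin{enumerate}
\item[(1)] (Hyland, Wadsworth.) Let $R$ be a relation between lambda terms. Suppose that, whenever $P\mathrel RQ$, there are distinct fresh variables $\vec u$ such that either $P\vec u$ is unsolvable, or $P\vec u$ and $Q\vec u$ have head normal forms $hP_0\cdots P_m$ and $hQ_0\cdots Q_m$ with $P_j\mathrel RQ_j$ for all $j$. Then $R$ is contained in $\sqsubseteq$. Moreover, $\sqsubseteq$ is the preorder induced by Scott's model $D_\infty$.
\item[(2)] (B\"ohm.) If $P$ and $Q$ are normalizable and $P\sqsubseteq Q$, then $P\eqb Q$.
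\end{enumerate}
\end{fact}

Part (1) is the characterization of $\sqsubseteq$ by B\"ohm trees up to infinite $\eta$-expansion \cite[Thm.~19.2.9]{Bar}. For its coinductive form see \cite[Def.~4.5, Thm.~4.7]{ALMV}. Part (2) follows from the separation theorem \cite[\S10.4]{Bar}.

In this section, source terms, source contexts and their holes have level $1$ unless stated otherwise. We fix $n\geq1$.

\subsection{Probes}

\begin{defi}
A \emph{test relation} is a relation $\preceq$ on $\CCV_n^+$ that is closed under the contexts of $\CCV_n^+$. It is \emph{consistent} if $M\preceq N$ never holds with $M\eqc x$ and $N\eqc y$ for distinct variables $x,y$. It is \emph{sensible} if $N$ terminates whenever $M\preceq N$ and $M$ is $\eqc$-equal to a value.
\end{defi}

Let $I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. For fresh $v$, the context
\begin{equation}\label{choose}
 (\lambda x.\lambda y.\square I)(\lambda v.L)(\lambda v.L')
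\end{equation}
sends $x$ to $L$ and $y$ to $L'$, up to $\eqc$. Taking $L=I$ and $L'=\Omega$, we see that a sensible test relation is consistent.

We transport a test relation to the target. A target term or context is \emph{admissible} if it is built from the constructors of $\Lambda_n$ and two more constructors of sort $T^{n+1}$:
\[
 \ret W=\lambda k.kW,\qquad\bind(T,x.T')=\lambda k.T(\lambda x.T'k).
\]
Here $k$ is fresh of level $n+1$, and $T,T'$ have sort $T^{n+1}$. For target terms of the same sort, we write $P\leq Q$ if, for every admissible context $D$ of sort $T^1$, there are $M\preceq N$ with $\cps M\eqb D[P]$ and $\cps N\eqb D[Q]$.

\begin{lem}\label{transport}
The relation $\leq$ is invariant under $\beta\eta$-equality and closed under admissible contexts. At sort $T^1$ it is closed under substitution of admissible terms. If $M\preceq N$, then $\cps M\leq\cps N$.
\end{lem}

\begin{proof}
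The first sentence is immediate from the definition. For a variable $h$ of level $j\leq n$, the substitution $\{K/h\}$ is performed, up to $\beta\eta$, by the admissible context
\[
 \lambda k_1\cdots\lambda k_j.(\lambda h.\square k_1\cdots k_j)K,
\]
where $k_i$ is fresh of level $i$. A simultaneous substitution is a composite of single ones.

Let $D$ be admissible, with $D$ and its hole of sort $T^1$. Apply the clauses of $(-)^{-1}$ to $D$, except that $\ret W$ is read as a value of level $n+1$, and $\bind$ as a let-construct of level $n+1$. This yields a context $C$ of $\CCV_n^+$. As in Lem.~\ref{section}, $\cps{C[L]}\approx D[\cps L]$ for every $L$. So $C[M]\preceq C[N]$ is the required pair.
\end{proof}

We use the following codes, where $K$ has sort $K^i$ and the $d_j$ are vacuous continuation variables:
\[
 \langle W_1,W_2\rangle=\lambda s\lambda k.sW_1(\lambda t.tW_2k),\qquad
 \lceil K\rceil=\lambda x\lambda d_1\cdots\lambda d_i.Kx.
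\]
Both have sort $W$. Longer tuples are nested to the right. Put $\mathsf p_e=\lambda y_1\lambda k.k(\lambda y_2\lambda l.ly_e)$ for $e=1,2$. Direct calculation shows that the following admissible contexts, with fresh variables, undo the codes up to $\beta\eta$:
\begin{equation}\label{undo}
\begin{array}{lcl}
 \lambda x\lambda k_1\cdots\lambda k_n.\bind(\square,w.wxk_1\cdots k_n)&\text{sends}&\ret W\text{ to }W,\\
 \lambda x\lambda k.\square\,\mathsf p_e(\lambda w.wxk)&\text{sends}&\langle W_1,W_2\rangle\text{ to }W_e,\\
 \lambda x.\square\,x\,k_1\cdots k_i&\text{sends}&\lceil K\rceil\text{ to }K.
\end{array}
\end{equation}

\begin{defi}
Choose an injection $h\mapsto z_h$ from all variables into the ordinary variables. The \emph{probe} of a variable $h$ of level $j\leq n$ is the admissible term
\[
 \hat h=\lambda v\lambda k_{j+1}\cdots\lambda k_n.\ret\langle z_h,v,\lceil k_{j+1}\rceil,\dots,\lceil k_n\rceil\rangle
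\]
of sort $K^j$. For $P\in\Lambda_n$, let $\hat P$ be the result of replacing all free variables simultaneously by their probes. For $P,Q\in\Lambda_n$ of the same sort, we write $P\mathrel RQ$ if $\hat P\leq\hat Q$.
\end{defi}

By Lem.~\ref{transport}, $M\preceq N$ implies $\cps M\mathrel R\cps N$ for $M,N\in\CCV_n$. Also, if $P\mathrel RQ$, we may choose fresh variables $\vec u$ so that $P\vec u$ has sort $T^{n+1}$, and then $P\vec u\mathrel RQ\vec u$. In $\Lambda_n$ no abstraction has sort $T^{n+1}$. A head normal form of this sort is therefore $hP_0\cdots P_m$, where $h$ has level $n-m$.

\begin{lem}\label{probe}
Let $P\mathrel RQ$ at sort $T^{n+1}$.
\begin{enumerate}
\item[(1)] Suppose that $\preceq$ is consistent, and that $P$ and $Q$ have head normal forms $hP_0\cdots P_m$ and $h'Q_0\cdots Q_{m'}$. Then $h=h'$, $m=m'$, and $P_j\mathrel RQ_j$ for all $j$.
\item[(2)] If $\preceq$ is sensible and $P$ is solvable, then $Q$ is solvable.
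\end{enumerate}
\end{lem}

\begin{proof}
(1) We have
\[
 \hat P\eqb\ret\langle z_h,\hat P_0,\lceil\hat P_1\rceil,\dots,\lceil\hat P_m\rceil\rangle,
\]
and similarly for $\hat Q$. The contexts (\ref{undo}) give $z_h\leq z_{h'}$. Take $D=\lambda k.k\square$ in the definition of $\leq$. By Cor.~\ref{eq} and consistency, $z_h=z_{h'}$. Hence $h=h'$ and $m=m'$. The same contexts now give $\hat P_j\leq\hat Q_j$.

(2) As in (1), $\hat P\eqb\ret W$ for some $W$. Take
\[
 D=\lambda k_1\cdots\lambda k_n.\bind(\square,w.k_1wk_2\cdots k_n).
\]
There are $M\preceq N$ with $\cps M\eqb D[\hat P]\eqb\lambda k_1.k_1W$ and $\cps N\eqb D[\hat Q]$. By Cor.~\ref{eq}, $M$ is equal to the value $W^{-1}$. So $N$ terminates, and $D[\hat Q]$ is solvable. The hole of $D$ is in head position, so $\hat Q$ is solvable. Hence so is $Q$.
\end{proof}

\begin{prop}\label{largest}
Let $\preceq$ be a sensible test relation and let $M,N\in\CCV_n$. If $M\preceq N$, then $\cps M\sqsubseteq\cps N$.
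\end{prop}

\begin{proof}
By Lem.~\ref{probe}, $R$ satisfies the hypothesis of Fact~\ref{classic}, (1).
\end{proof}

\subsection{Full abstraction and maximality}

\begin{thm}\label{fa}
For $M,N\in\CCV_n$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every context $C$ of $\CCV_n^+$, if $C[M]$ terminates then $C[N]$ terminates.
\item[(b)] The same holds for every context of the whole calculus.
\item[(c)] $\cps M\sqsubseteq\cps N$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lem.~\ref{comp} and Thm.~\ref{term}, (c) implies (b). Clearly (b) implies (a). Condition (a) defines a sensible test relation, so it implies (c) by Prop.~\ref{largest}.
\end{proof}

Every term lies in some $\CCV_n$. So the CPS translation of the whole calculus is fully abstract, and its composite with the interpretation in $D_\infty$ is a fully abstract model.

\begin{thm}\label{max}
Let $\sim$ be an equivalence relation on $\CCV_n^+$ that contains $\eqc$ and is closed under contexts. Suppose that $M\sim N$ for normalizable $M,N\in\CCV_n$ that are not $\eqc$-equal. Then $\sim$ relates all terms.
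\end{thm}

\begin{proof}
Suppose that it does not. By (\ref{choose}), $\sim$ is a consistent test relation. Restrict the associated relation $R$ to pairs of normalizable terms. If $P$ is normalizable, so is $P\vec u$, and so are the arguments of its head normal form. By Lem.~\ref{probe}, (1), the restricted relation satisfies the hypothesis of Fact~\ref{classic}, (1). It contains the pair $\cps M,\cps N$ by Thm.~\ref{wn}. Hence $\cps M\sqsubseteq\cps N$, and Fact~\ref{classic}, (2), gives $\cps M\eqb\cps N$. This contradicts Cor.~\ref{eq}.
\end{proof}

\subsection{Necessity of the delimiter}

Neither theorem holds with $\CCV_n$ in place of $\CCV_n^+$.

\begin{prop}\label{sharp}
There are normalizable $M,N\in\CCV_n$, not $\eqc$-equal, such that for every context $C$ of $\CCV_n$, the term $C[M]$ terminates if and only if $C[N]$ does.
\end{prop}

\begin{proof}
Let $h$ be a variable of level $n-1$. Let $A$ be the term $hy$ if $n=1$, and $[h]y$ otherwise; it has level $n$. Obtain $M$ and $N$ from $A$ and $\lt AzA$ by prefixing $n-1$ vacuous $\mu$-binders. Put
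\[
 X=hyk,\qquad Y=hy(\lambda z.hyk),
\]
with $k$ of level $n$. Then $\cps A\eqb\lambda k.X$ and $\cps{\lt AzA}\eqb\lambda k.Y$. Hence $\cps M$ and $\cps N$ have distinct normal forms.

First, for every substitution $\sigma$ in $\Lambda_n$, the term $X\sigma$ is solvable if and only if $Y\sigma$ is. Put $T=(hy)\sigma$ and take a fresh $l$ of level $n$. Both terms are instances of $Tl$. If $Tl$ is unsolvable, both are unsolvable. If $Tl$ has a head normal form whose head is not $l$, both are solvable. Otherwise $Tl$ reduces to some $lW$, and then $Y\sigma=T(\lambda z.X\sigma)$ reduces to $X\sigma$.

Next we prove a context lemma in the manner of Milner \cite{Mil}. Let $\rhd$ be the least relation on $\Lambda_n$ that relates each variable to itself, is closed under the constructors, and has the special rules $X\sigma\rhd Y\sigma'$ and $Y\sigma\rhd X\sigma'$ for pointwise related $\sigma,\sigma'$. By induction it is symmetric and closed under related substitutions.

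Suppose that $P\rhd P'$ at sort $T^{n+1}$ and that $P$ is solvable. We show that $P'$ is solvable, by induction on the length of the head reduction of $P$. If the last rule is special, the preceding claim lets us exchange $X\sigma'$ and $Y\sigma'$ on the right. So we may assume that the last rule is that for application. The proper prefixes of the application spine of $P$ do not have sort $T^{n+1}$, so no special rule applies to them. Consequently, either both terms are head normal, or both have head redexes and their head reducts are related. The induction hypothesis applies in the second case.

By Lem.~\ref{comp}, $\cps{C[M]}k_1\cdots k_n$ and $\cps{C[N]}k_1\cdots k_n$, with fresh variables $k_i$, are $\beta\eta$-equal to terms related by $\rhd$. The proposition follows from Thm.~\ref{term}.
\end{proof}

\section{Shift and reset: a chain of parasitism}

We now pass to the language of Danvy and Filinski. For $M$ of level $i$ and $J$ of level $i+1$, put
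\[
 \del M=\dl xxM,\qquad\lift J=\mu k.(\lt{([k]x)}xJ).
\]
These have levels $i+1$ and $i$, respectively. For $k$ of level $i$, put $\tilde k=\lambda x.\lift^i[k]x$. For $M$ of level $1$, define
\[
 \reset_iM=\lift^i\del^iM,\qquad
 \shift_ic.M=\lift^{i-1}\mu k.\del^i(\lt Mc{\tilde k}).
\]
Let $\theta_i=\lambda x\lambda k.kx$ with $k$ of level $i+1$. Lemma~\ref{comp} gives $\cps{\del M}\approx\cps M\theta_i$ for $M$ of level $i$, and
\[
 \cps{\lift^iJ}\approx\lambda k_1\cdots\lambda k_{i+1}.\cps J(\lambda x.k_1xk_2\cdots k_{i+1}).
\]
Therefore
\[
\begin{array}{rcl}
 \cps{\reset_iM}&\approx&\lambda k_1\cdots\lambda k_{i+1}.\cps M\theta_1\cdots\theta_i(\lambda x.k_1xk_2\cdots k_{i+1}),\\
 \cps{\shift_ic.M}&\approx&\lambda k_1\cdots\lambda k_i.\cps M\{W/c\}\theta_1\cdots\theta_i,
\end{array}
\]
where $W=\lambda x\lambda l_1\cdots\lambda l_{i+1}.k_1xk_2\cdots k_i(\lambda y.l_1yl_2\cdots l_{i+1})$. Up to $\beta\eta$, these are the defining translations of the hierarchy \cite{DF,Kam}.

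Let $\DF_n$ consist of the terms built from ordinary variables, abstraction, application, and $\shift_i$ and $\reset_i$ for $i\leq n$. It is contained in $\CCV_n^+$, so Thm.~\ref{main} and \S\ref{para} apply to it. The contexts of this standard language also suffice for full abstraction. Termination is meant as in Def.~\ref{head}; no outermost reset is supplied.

\begin{thm}\label{df}
Let $M,N\in\DF_n$. Then $\cps M\sqsubseteq\cps N$ if and only if, for every context $C$ of $\DF_{n+1}$, termination of $C[M]$ implies termination of $C[N]$.
\end{thm}

\begin{proof}
The only-if part is contained in Thm.~\ref{fa}.

For the if-part, let $\rho$ replace each free continuation variable of level $i$ by $\theta_i$. Write $L\preceq L'$ if, for every context $C$ of $\CCV_{n+1}^+$, solvability of $\cps{C[L]}\rho$ implies that of $\cps{C[L']}\rho$. This is a sensible test relation for $n+1$. By Prop.~\ref{largest}, it suffices to show $M\preceq N$. For each such $C$ we find a context $C'$ of $\DF_{n+1}$ with
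\[
 \cps{C'[L]}\eqb\cps{C[L]}\rho\qquad(L=M,N).
\]

Choose a fresh ordinary variable $c_k$ for each $k$. Define $(-)^\flat$ homomorphically on variables, abstractions, applications and the hole. Put $(\lt LxL')^\flat=(\lambda x.L^\flat)L'^\flat$. For $k$ and $L$ of level $i$, put
\[
 (\mu k.J)^\flat=\shift_ic_k.J^\flat,\quad
 ([k]L)^\flat=\reset_i(c_kL^\flat),\quad
 (\dl JxL)^\flat=\reset_i((\lambda x.J^\flat)L^\flat).
\]
Let $\tau$ replace each free $c_k$ by $\tilde k$. We claim that $L^\flat\tau\eqc\lift^{i-1}L$ for $L$ of level $i$, a hole being filled by $M$ or $N$. We use the equations
\[
\begin{array}{rclcrcl}
 \lift V&\eqc&V,&\quad&\lift(\lt JxJ')&\eqc&\lt{(\lift J)}x{\lift J'},\\
 \del\lift J&\eqc&J,&&\del(\lt{(\lift J)}xL)&\eqc&\dl JxL,
\end{array}
\]
and $(\lambda x.L)L'\eqc\lt LxL'$. By Cor.~\ref{eq}, each is checked by comparing the translations.

The claim is proved by induction. Applications are immediate. Values and same-level let-constructs use the first row. For $\mu k.J$ we obtain $\lift^{i-1}\mu k.\del^i\lift^iJ\eqc\lift^{i-1}\mu k.J$. For $\dl JxL$ we obtain
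\[
 \lift^i\del^i(\lt{(\lift^iJ)}x{\lift^{i-1}L})\ \eqc\ \lift^i\del(\lt{(\lift J)}xL)\ \eqc\ \lift^i(\dl JxL).
\]
The case of $[k]L$ is the same calculation with $J=[k]x$, since $\dl{[k]x}xL\eqc[k]L$.

Finally $\tilde k^*\rho\eqb I^*$. So we may take for $C'$ the context $C^\flat$ with each free $c_k$ replaced by $I$.
\end{proof}

Kameyama's axioms prove exactly the $\beta\eta$-equalities between translations \cite{Kam}. By Fact~\ref{classic}, (2), they therefore prove every observational equivalence of the full hierarchy between terms whose translations are normalizable.

\section{Conclusion}

We have extended sharpened completeness to all levels of the CPS hierarchy and made it an equivalence on static normal forms. In the extended calculus, the equality given by the CPS semantics is also the observational one on normalizable terms.

Two limitations remain. The operators $\shift_i$ and $\reset_i$ are macros, so a reduction between two of their terms may pass through other terms of our calculus. Also, Prop.~\ref{nogo} rules out the unrestricted converse for the given inverse and for every reflection, but it does not decide whether some other Galois connection onto the whole target exists.

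We close with the related work. The rules, the placement of the let-binding, the equality axioms and the method of \S\ref{para} are Hasegawa's \cite{Has}. The use of an inverse translation is due to Sabry and Felleisen \cite{SF}. Sabry and Wadler introduced reflections between call-by-value calculi and CPS \cite{SW}, and Esp\'irito Santo and Mendes refined their reflection \cite{EM}. These two works have no control operators. Treating the bookkeeping as a simply typed calculus, as in Lem.~\ref{static}, is the usual device of higher-order rewriting \cite{Nip}.

For delimited control, the complete theories of Kameyama and M.~Hasegawa \cite{KH} and of Kameyama \cite{Kam} are equational. Ariola, Herbelin and Sabry add a delimiter to the $\lambda\mu$-calculus \cite{AHS}. Downen and Ariola obtain delimited control by letting commands be terms \cite{DA}, and our syntax is a stratified form of that idea. The construct $\Uparrow$ is a sorted form of the dollar operator, with which Materzok and Biernacki embed the hierarchy into a calculus with $\shift_0$ \cite{MB}.

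Biernacki, Pyzik and Sieczkowski prove reflections for $\shift$ and for $\shift_0$, with target calculi tailored to these operators \cite{BPS1,BPS2}. The closest result for plain $\beta\eta$ is Pyzik's reflection from a calculus with $\shift_0$ onto the entire lambda calculus \cite{Pyz}. His inverse translation also removes idle control operators as it goes. His calculus has neither levels nor a primitive let-construct, and he reports that the associativity of let was an obstacle to including one. Proposition~\ref{nogo} shows that the CCV calculus admits no reflection of that strength. We know of no earlier calculus that is complete for reduction at every level of Danvy and Filinski's hierarchy.

On the observational side, Lassen relates eager normal form bisimilarity to the B\"ohm trees of CPS translations \cite{Las}. St\o vring and Lassen show that such a bisimilarity is complete for control together with state \cite{SL}. Biernacki, Lenglet and Polesiuk prove completeness for effect handlers \cite{BLP2}. Failures of separation like Prop.~\ref{sharp} are familiar for control alone; see \cite{DP} for call-by-name and \cite{BLP1} for $\shift$ and $\reset$. Saurin studies separation in a call-by-name hierarchy \cite{Sau}. Our probes are B\"ohm's tuplers, sent through the delimiter. They need no state, and Prop.~\ref{sharp} shows that the delimiter cannot be spared.

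\end{document}
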